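\documentclass[pre,onecolumn]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Permanent Vortices in Large Systems of Coupled Nonlinear Oscillators:\\
Rigorous Results for an Electric Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An array of damped nonlinear electric oscillators, of linear size $N$, coupled by weak capacitances $\kappa$ and pumped monochromatically at its boundary only, is studied on the basis of the full circuit equations. It is proved that vortices in such an array can have an infinite lifetime. On a surface of any topology, every sufficiently sparse configuration of interior vortices that obeys a selection rule is realized by an exponentially stable periodic oscillation. The coupling need not decrease with $N$, and the number of vortices can be of order $N^\sigma$ for any $\sigma<1$. A quality factor of order $N/\kappa$ is sufficient. This order is optimal, because below it no boundary pump can maintain a uniform background. On a non-orientable surface, the selection rule fixes only the parity of the number of vortices.
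\end{abstract}

\maketitle

\section{Introduction}

A discrete vortex is a cell of an oscillator lattice around which the phase gains $\pm2\pi$. When the nonlinearity is defocusing, the vortex lives on a background that fills the whole lattice. Conservative vortices of this kind are known for the discrete nonlinear Schr\"odinger equation \cite{CJKL,BCK}. In a real array, losses destroy the background \cite{R1} unless it is fed from outside.

Ruban \cite{R2} proposed feeding it through the boundary. His simulations of $60\times60$ electric networks showed vortices surviving for thousands of periods on the disk, torus, Klein bottle, projective plane, and M\"obius strip, provided that the quality factor was $Q\gtrsim10^3$. The number of vortices equaled the winding number of the pump on the disk and torus, while no simple relation was found on the other surfaces. His later simulations in three dimensions \cite{R3} showed that links which are too weak cannot carry enough energy to the interior. These results concern finite times and particular sizes. They leave open whether the lifetime can be infinite, how $Q$ must grow with the size, and which configurations a given surface admits.

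The usual rigorous approach is continuation from zero coupling \cite{MA,Aubry}, which in conservative lattices also yields states with energy flows and vortices \cite{CA}. Its dissipative version \cite{SM,MFMF} starts from oscillators that each have their own energy supply. Breathers with localized driving and damping have been constructed in chains \cite{CW}. For phase models on the square lattice, a single vortex was constructed in \cite{PE,B1} and its stability studied in \cite{PE,B2}. Equilibria with several pinned defects are known in static lattice models \cite{ADGP,HO}. As far as I know, none of these works gives stable vortices in an array whose interior receives energy only through the links.

The aim of this work is to answer the three questions for weak coupling, with estimates uniform in the size $N$. There are two obstacles to uniformity. The stiffness of the longest phase mode is only of order $\kappa/N^2$. In addition, the energy flow from the boundary creates a phase gradient that does not vanish as $N\to\infty$ at the optimal $Q$. Below, this flow is found from a continuum equation, and the vortices are attached to it in a discrete Morrey norm. Stability then follows from an eigenvalue count. No envelope approximation is made.

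\section{Description of the model}

\subsection{Network and pump}

Let $\Sigma$ be a compact connected flat surface with a smooth nonempty boundary. Its charts, which extend slightly beyond the boundary, are related by symmetries of the square and integer translations. The points of $\Sigma$ with coordinates in $(\mathbb Z+\frac12)/N$ then form a square lattice. The disk, ring, and M\"obius strip, and the torus and Klein bottle with a round hole, are of this type. Attaching flat bands to a disk, some with a reflection, gives every other topological type. The projective plane as glued in \cite{R2} has two conical points and is treated in Sec.~\ref{proj}.

Distances $d$ are measured in lattice steps. The sites at distance at most one from $\partial\Sigma$ form the pumped set $P$, and the others form the set $D$. For a site function $\varphi$ and an antisymmetric link function $f$, put
\[
(d\varphi)_{nm}=\varphi_m-\varphi_n,\qquad (\dv f)_n=\sum_{m\sim n}f_{nm},\qquad \Delta=\dv d .
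\]

The circuit is that of \cite{R2}, in the same units. All links have capacitance $\kappa$, the coils have resistance $2\gamma$, and $Q=1/\gamma$. Leakage through the capacitors, which is the secondary loss in \cite{R2}, is neglected. The voltages $V_n$, node charges $X_n$, and currents $I_n$ obey
\begin{equation}
X_n=q(V_n)-\kappa(\Delta V)_n,\qquad \dot X_n=I_n,\qquad
\dot I_n+2\gamma I_n+V_n={\cal E}_n(t).
\label{circuit}
\end{equation}
Here $q(0)=0$, and the capacitance $q'=C(V)\ge C_{\min}>0$ is smooth. The pump is
\begin{equation}
{\cal E}_n=-E\cos[\omega t+M\chi(n/N)]\quad(n\in P),\qquad {\cal E}_n=0\quad(n\in D).
\label{pump}
\end{equation}
The fixed smooth angle $\chi$ is defined near $\partial\Sigma$. It winds once along one boundary curve and vanishes near the others, if any. The integer $M$ is the winding number of the pump.

\subsection{Working oscillation}

Let $v(t)$ be a free oscillation of one cell, $d^2q(v)/dt^2+v=0$, with period $T=2\pi/\omega$ and a maximum at $t=0$. Its current is $i=C(v)\dot v$. Angular brackets denote time averages, and $v_\theta(t)=v(t+\theta/\omega)$. The power carried by a weak link with phase difference $u$ is proportional to the odd function
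\begin{equation}
J(u)=\av{\dot v\,v_u}/j_0,\qquad j_0=\av{\dot v^2}/\omega,\qquad J'(u)=\av{\dot v\,\dot v_u}/\av{\dot v^2}.
\end{equation}
The oscillation will be called \emph{admissible} if the period has a positive derivative with respect to the amplitude and if, for some $u_0\in(\pi/4,\pi/2)$,
\begin{equation}
J_*:=\min_{[0,u_0]}J'>0,\qquad J_*+3J'(\pi/2)>0,\qquad
J(u)>3J(\pi/4-u/2)\ \ \mbox{on }[u_0,\pi/2].
\label{adm}
\end{equation}

\begin{lemma}\label{Ladm}
(a) If $C$ is even and $C'(V)>0$ for $V>0$, oscillations of every amplitude are admissible. (b) If the nonlinear frequency shift coefficient $g$ is negative, all sufficiently small oscillations are admissible.
\end{lemma}

Both types of capacitor in \cite{R2} are thus covered. For $C=1+V^2$, any frequency $0<\omega<1$ is allowed. For varactors, the condition $g<0$ is the one imposed in \cite{R2}.

\section{Main results}

Reduce the phase difference on each link to $(-\pi,\pi)$. The charge of a plaquette is the sum of these differences around it, divided by $2\pi$. Suppose that the phase winds $M$ times along the boundary and that there are $K$ vortices, with charges $\epsilon_j=\pm1$. Then
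\begin{equation}
\sum_j\epsilon_j=M\quad(\Sigma\mbox{ orientable}),\qquad
K\equiv M\pmod 2\quad(\Sigma\mbox{ non-orientable}).
\label{rule}
\end{equation}
Indeed, choose real values of the phases. The reduction adds $2\pi k_e$ to the difference on the link $e$, with integer $k_e$, and a charge is the signed sum of four such integers. In the sum over all plaquettes, the interior links cancel if there is an orientation, and they cancel modulo two in any case. On a non-orientable surface, each $\epsilon_j$ refers to a chosen local orientation.

The first theorem shows that, for sparse interior vortices, this elementary rule is the only restriction.

\begin{theorem}\label{T1}
Fix $\Sigma$, $\chi$, an admissible oscillation $v$, and numbers $b>0$ and $1/2<\sigma<1$. There is $\delta_0>0$ such that for all $0<E\le\delta\le\delta_0$ there is $\kappa_0>0$, independent of $N$, with the following property. Let $0<\kappa\le\kappa_0$ and
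\begin{equation}
N/(\delta\kappa)\le Q<\infty .
\label{Qsuff}
\end{equation}
Prescribe charges $\epsilon_j=\pm1$ obeying (\ref{rule}) on plaquettes $a_1,\dots,a_K$ at distance at least $bN$ from the boundary, and assume that
\begin{equation}
\max_k\sum_{j\ne k}d(a_j,a_k)^{-\sigma}\le\delta,\qquad 1+|M|\le\delta N^\sigma .
\label{sparse}
\end{equation}
Then Eqs.~(\ref{circuit}) and (\ref{pump}) have a $T$-periodic solution
\[
V_n(t)=v(t+\theta_n/\omega)+O(\delta),
\]
uniformly in $n$, $t$, and $N$, whose phase $\theta$ has exactly the prescribed vortices. All its Floquet multipliers have modulus $e^{-\gamma T}$, so it is exponentially stable.
\end{theorem}

The second theorem shows that the order $N/\kappa$ in (\ref{Qsuff}) cannot be lowered.

\begin{theorem}\label{T2}
Let $\kappa>0$ and the pump voltages on $P$ be arbitrary. For a solution bounded as $t\to+\infty$, take averages along a sequence of growing time intervals on which they converge. Assume that $\bar I^2:=\max_n\av{I_n^2}>0$. Let $S\subset D$ be joined to the other sites by $|\partial S|$ links, and put $\rho=\sum_{n\in S}\av{I_n^2}/(|S|\bar I^2)$. Then
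\begin{equation}
Q\ge 2C_{\min}^{3/2}\,\frac{\rho\,|S|}{\kappa\,|\partial S|}-2C_{\min}^{1/2}.
\label{Qnec}
\end{equation}
\end{theorem}

For $S=D$, the ratio $|S|/|\partial S|$ is of order $N$. A quasi-uniform background, say $\rho\ge1/2$, therefore requires $Q$ of order at least $N/\kappa$. The solutions of Theorem~\ref{T1} have $\rho=1-O(\delta)$.

Theorem~\ref{T1} also implies strong multistability. Take $M=0$, and place an even number $K\simeq cN^\sigma$ of vortices on a regular grid in a fixed interior square. The sums in (\ref{sparse}) are $O(KN^{-\sigma})$, so the condition holds for small $c$ and large $N$. Each of the $\binom{K}{K/2}$ neutral choices of signs gives a different attractor. Hence one circuit with one pump has at least $\exp(c'N^\sigma)$ stable vortex states, with $c'>0$. Like-signed clusters with $K=M\simeq cN^\sigma$ are also allowed. The exponent cannot exceed one there, since the boundary has only $O(N)$ links.

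These statements can be compared with the simulations of \cite{R2}. For a $60\times60$ M\"obius strip with the two edge rows pumped, $\kappa=0.1$, and $C_{\min}=1$, Eq.~(\ref{Qnec}) reads $Q\ge580\rho-2$. This is the order of the reported threshold $10^3$. The examples in \cite{R2} have $M=7$. The vortex numbers shown there are seven on the disk and torus, one on the Klein bottle, three and later one on the projective plane, and three on the M\"obius strip. All of them agree with (\ref{rule}).

\section{Proofs}

Constants in $\lesssim$ and $O(\cdot)$, and small constants $c>0$, depend only on $\Sigma,\chi,C,v,b,\sigma$. The number $\delta$ is taken small, so $N$ is large by (\ref{sparse}). We take $\kappa_0\le E$. Note that $\gamma\le\delta\kappa/N$. The $\ell^2$ norm is $\|\cdot\|$, and $\|\cdot\|_{x,r}$ is its restriction to the ball $B(x,r)$.

Two standard lattice estimates are used repeatedly. The first is the mean value inequality \cite{Del}. If $h\ge0$ and $\sum_m a_{nm}(h_m-h_n)\ge0$ on $B(x,r)\subset\mathbb Z^2$, with symmetric weights between two positive constants, then
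\begin{equation}
h(x)\lesssim r^{-1}\|h\|_{x,r}.
\label{MV}
\end{equation}
The second is the Poincar\'e inequality
\begin{equation}
\|\varphi\|\lesssim N\big(\|d\varphi\|+\|\varphi|_P\|\big).
\label{Poin}
\end{equation}

\subsection{Energy balance: proof of Theorem~\ref{T2}}

Multiply the last equation in (\ref{circuit}) by $I_n$ and average. This gives
\begin{equation}
\kappa\sum_{m\sim n}\av{\dot V_nV_m}+2\gamma\av{I_n^2}=\av{{\cal E}_nI_n}.
\label{balance}
\end{equation}
The flux $\av{\dot V_nV_m}=-\av{V_n\dot V_m}$ is antisymmetric. Summation over $S$ therefore gives
\begin{equation}
2\gamma\rho|S|\bar I^2=\kappa\sum_{n\in S,\ m\notin S,\ m\sim n}\av{V_n\dot V_m}.
\label{sumS}
\end{equation}
We have $\dot V=AI$, where
\begin{equation}
A(t)=[{\rm diag}\,C(V_n)-\kappa\Delta]^{-1}.
\label{A}
\end{equation}
Both $A$ and $\bar A=(C_{\min}-\kappa\Delta)^{-1}$ have nonnegative entries by the maximum principle. So does $\bar A-A=\bar A\,{\rm diag}(C-C_{\min})A$. The row sums of $\bar A$ are $1/C_{\min}$, and hence $\av{\dot V_m^2}^{1/2}\le\bar I/C_{\min}$ at every site.

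For $n\in D$, multiplying the same equation by $V_n$ gives $\av{V_n^2}=\av{\dot V_nI_n}-2\gamma\av{V_nI_n}$. It follows that $\av{V_n^2}^{1/2}\le(C_{\min}^{-1/2}+2\gamma)\bar I$. Inserting these two bounds into (\ref{sumS}) proves (\ref{Qnec}). $\Box$

\subsection{A single oscillator}

\emph{Proof of Lemma~\ref{Ladm}.} (a) Let $X=q(V)$ and $k(X)=V/X$. For $X>0$ we have $X<VC(V)$, so $k'<0$. The period at charge amplitude $a$ is
\[
T(a)=4\int_0^1\Big[2\int_x^1y\,k(ya)\,dy\Big]^{-1/2}dx,
\]
and therefore $T'>0$. Write $\dot v=i/C(v)$ as a function $f(\tau)$ of the phase measured from the upward zero of $v$. It is even, satisfies $f(\tau+\pi)=-f(\tau)$, and decreases on $[0,\pi]$. Up to a positive factor,
\[
J''(u)=\int_0^\pi f'(\tau)[f(\tau-u)-f(\tau+u)]\,d\tau<0\qquad(0<u<\pi).
\]
Also $J'(\pi-u)=-J'(u)$. Thus $J'>0$ on $[0,\pi/2)$ and $J'(\pi/2)=0$, and (\ref{adm}) holds for $u_0$ close to $\pi/2$.

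(b) The inequality $g<0$ gives $T'>0$ at small amplitudes. As the amplitude tends to zero, $J(u)\to\sin u$ together with its derivative. The strict inequalities (\ref{adm}) hold for $\sin u$ with $u_0=\pi/3$, so they persist. $\Box$

\begin{lemma}\label{Lhill}
For an admissible oscillation, the $T$-periodic eigenvalues of $H=-\partial_t^2-1/C(v)$ satisfy $\lambda_0<\lambda_1=0<\lambda_2$, and $Hi=0$. The two lowest antiperiodic eigenvalues are negative.
\end{lemma}

\emph{Proof.} The potential is even, so the periodic spectrum is the union of the Dirichlet and Neumann spectra on $[0,T/2]$. The current $i$ is the lowest Dirichlet eigenfunction.

Let $z$ be the derivative of $q(v)$ with respect to its amplitude. Then $Hz=0$, $z(0)=1$, and $\dot z(0)=0$. By Sturm separation, $z$ has exactly one zero in $(0,T/2)$. Differentiating the condition $i(T/2)=0$ with respect to the amplitude gives $\dot z(T/2)=v(T/2)T'/2<0$. The Pr\"ufer angle, defined by $(z,-\dot z)\propto(\cos\alpha,\sin\alpha)$ and $\alpha(0)=0$, thus ends in $(\pi/2,\pi)$. Hence zero lies strictly between the first two Neumann eigenvalues. Finally, the oscillation theorem \cite{MW} places the first two antiperiodic eigenvalues strictly between $\lambda_0$ and $\lambda_1$. $\Box$

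The operator $H$ is invertible on even functions. An undamped cell driven by ${\cal E}=-E\cos\omega t$ therefore has an even periodic solution $v^E=v+O(E)$. Its current satisfies $H^Ei^E=-\dot{\cal E}$, where $H^E=-\partial_t^2-1/C(v^E)$. Consequently,
\begin{equation}
\av{i^EH^Ei^E}=E\omega^2\av{q(v^E)\cos\omega t}\ge cE,
\label{lock}
\end{equation}
because $q(v)$ decreases on $[0,T/2]$. The eigenvalue of $H^E$ near zero equals the Rayleigh quotient of $i^E$ up to $O(E^2)$. It is thus positive, and $H^E$ is invertible on periodic functions.

\subsection{Exact reduction to the phases}

Assign arbitrary phases $\theta_n$ to all sites. On $P$, use the pump $-E\cos(\omega t+\theta_n)$. On $D$, apply an auxiliary voltage ${\cal E}_n=p_ni_{\theta_n}$ with an unknown constant $p_n$, and impose $\av{(V_n-v_{\theta_n})\dot v_{\theta_n}}=0$.

Regard $\ddot X_n+2\gamma\dot X_n+V_n={\cal E}_n$ as an equation for one periodic function $V_n\in{\cal C}^2$ (and for $p_n$), with the neighboring voltages given. At $\kappa=\gamma=0$ it is solved by $v_{\theta_n}$ on $D$ and by $v^E_{\theta_n}$ on $P$. The linearization is invertible on $P$, as just shown. On $D$, the constraint removes its kernel $\dot v_{\theta_n}$, and $p_n$ supplies the missing direction $i_{\theta_n}$ of its range.

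The neighbors enter only with the factor $\kappa$. For $\kappa\le\kappa_0(E,\delta)$, the implicit function theorem therefore expresses $V_n=v_{\theta_n}+\eta_n$ smoothly through $\theta_n$ and the neighboring voltages. In the ${\cal C}^2$ norm $|\cdot|_2$, two sets of data satisfy
\begin{equation}
|\eta_n|_2\lesssim\delta,\qquad
|\eta_n-\eta_n'|_2\le O(\delta)|\theta_n-\theta'_n|+\frac\delta2\max_{m\sim n}|V_m-V_m'|_2 .
\label{onesite}
\end{equation}
Together, these maps form a contraction in the supremum norm over sites. Its fixed point $V(\theta)$ exists for all $N$, and also on the infinite unpumped lattice. If two networks coincide within distance $k$ of $n$, iteration of (\ref{onesite}) gives
\begin{equation}
|V_n-V_n'|_2\lesssim\sum_{j<k}2^{-j}\max_{d(n,m)\le j}|\theta_m-\theta_m'|+(\delta/2)^k .
\label{local}
\end{equation}

Define
\[
F_{nm}=\av{\dot V_nV_m}/j_0=J(\theta_m-\theta_n)+R_{nm},\qquad G_n=\av{I_n^2}/j_0 .
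\]
By (\ref{balance}) and $\av{i_{\theta_n}I_n}>0$, the auxiliary voltages all vanish exactly when
\begin{equation}
\dv F(\theta)+\frac\lambda N\,G(\theta)=0\ \ \mbox{on }D,\qquad \lambda=\frac{2\gamma N}{\kappa}\le2\delta .
\label{phase}
\end{equation}
It remains to solve this equation with $\theta=M\chi$ on $P$.

We have $R=O(\delta)$ and $G=O(1)$. A common shift of all phases is a shift of time and changes neither $R$ nor $G$. Given $\theta$ and $\theta'$, we may therefore make them agree at one end of a link $e$. Let $w$ be any real link function equal to $d(\theta-\theta')$ modulo $2\pi$. Summing $w$ along paths in (\ref{onesite}) and (\ref{local}) gives
\begin{equation}
|R_e(\theta)-R_e(\theta')|\lesssim\delta\sum_{e'}2^{-d(e,e')}|w_{e'}|.
\label{Rpoint}
\end{equation}
The same bound holds for $G$ without the factor $\delta$.

Put $s=(1+\sigma)/2$, and introduce the Morrey norm
\begin{equation}
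\|w\|_s=\sup_{x,\ r\ge1}r^{-s}\|w\|_{x,r}\ \ge\ \max|w| .
\end{equation}
The kernel $2^{-d}$ is bounded in this norm. To see this on $B(x,r)$, apply the Schur test to the sources in $B(x,2r)$. The remaining sources contribute $O(2^{-r/2}\max|w|)$ at each point. Thus
\begin{equation}
\|R(\theta)-R(\theta')\|_s\lesssim\delta\|w\|_s,\qquad \|G(\theta)-G(\theta')\|_s\lesssim\|w\|_s .
\label{Lip}
\end{equation}

\subsection{An isolated vortex}

The construction by reflection of a wedge follows \cite{PE,B1}. Here it is supplemented with the decay estimate needed below. Consider the lattice $(\mathbb Z+\frac12)^2$, and let $r$ be the distance to the origin. The four links of the central plaquette are called core links.

\begin{lemma}\label{Lvortex}
There is a function $\varphi^*$ with $|\varphi^*|\le\pi/4$ such that $u^*=d\arg+d\varphi^*$ satisfies $\dv J(u^*)=0$ and $|u^*|\lesssim1/r$. Moreover, $|u^*|=\pi/2$ on the core links and $|u^*|\le u_0$ on all other links.
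\end{lemma}

\emph{Proof.} First work in a large square, with $\theta=\arg$ on its boundary. Impose $\theta(x,-y)=-\theta(x,y)$ and $\theta(y,x)=\pi/2-\theta(x,y)$ modulo $2\pi$, with $\theta=\pi/4$ on the positive diagonal. The equations on the diagonals then hold by symmetry. The unknowns are the values in the wedge $0<y<x$, which we take in $[0,\pi/4]$.

By (\ref{adm}), $J\ge0$ on $[0,\pi/2]$. The sum $\sum_mJ(\theta_m-\theta_n)$ is therefore nonnegative if $\theta_n=0$ and nonpositive if $\theta_n=\pi/4$. The Poincar\'e--Miranda theorem gives a solution.

Links in the closed wedge have $|u|\le\pi/4$. A link crossing the axis at $x\ge3/2$ has $u=2\theta(x,\frac12)$. The equation at its upper end gives $J(u)\le3J(\pi/4-u/2)$, so $u<u_0$ by (\ref{adm}).

Let $\alpha=d\arg$ and $\varphi=\theta-\arg$. Let $j$ be the rotated lattice gradient of $\ln r$, evaluated at plaquette centers and given the value zero at the origin. Then $\dv j=0$ and $J(\alpha)-j=O(r^{-2})$. On the core links $d\varphi=0$, and elsewhere $|\alpha|<\pi/4$. Summation by parts gives
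\[
J_*\|d\varphi\|^2\le\sum_e[J(u)-J(\alpha)]\,d\varphi=-\sum_e[J(\alpha)-j]\,d\varphi\lesssim\|d\varphi\| .
\]
As the square grows, a subsequence converges pointwise to a solution with $d\varphi^*\in\ell^2$.

Consider a ball of radius $r/4$ at a large distance $r$ from the origin. The $\ell^2$ norm of $u^*$ on it is $O(1)$. Subtracting the equations at adjacent sites shows that each component of $u^*$ solves a linear equation whose weights are difference quotients of $J$ on $[-u_0,u_0]$. Applying (\ref{MV}) to its absolute value gives $|u^*|\lesssim1/r$. $\Box$

Each core link is bypassed by the other three links of the adjacent plaquette, and these four detours have no link in common. For any gradient $w$, the value $w_e^2$ on a core link is at most three times the sum of $w^2$ over its detour. Since $J_*+3J'(\pi/2)>0$, we obtain
\begin{equation}
\sum_ea_ew_e^2\ge c\|w\|^2
\label{coerc}
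\end{equation}
whenever $a_e\ge J'(\pi/2)-O(\delta)$ on core links and $a_e\ge J_*-O(\delta)$ elsewhere. This holds for any number of well-separated cores.

\subsection{Approximate solution}

\emph{The background flow.} For a plane wave $\theta_n=p\cdot n$ on the infinite lattice, let ${\cal J}(p)$ be the vector of fluxes $F$ along the two axes, and let ${\cal G}(p)=G_n$. These functions respect the symmetries of the square. The map (\ref{onesite}) is also a contraction in the supremum norms with weights $(1+|n|)^{-k}$, $k\le4$. Differentiating its iterates in $p$ shows that ${\cal J}$ and ${\cal G}$ are bounded in ${\cal C}^3$, uniformly in $\kappa$ and $\gamma$. Also ${\cal J}(0)=0$, and $D{\cal J}(0)=1+O(\delta)$ by (\ref{Rpoint}).

Consider the continuum problem
\begin{equation}
\nabla\cdot{\cal J}(\nabla\Theta)+\lambda{\cal G}(\nabla\Theta)=0\ \ \mbox{in }\Sigma,\qquad\Theta|_{\partial\Sigma}=0 .
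\label{macro}
\end{equation}
Write it as $\nabla^2\Theta=[1-D{\cal J}(\nabla\Theta)]:\nabla\nabla\Theta-\lambda{\cal G}(\nabla\Theta)$. The inverse Dirichlet Laplacian is bounded from ${\cal C}^{0,1/2}$ to ${\cal C}^{2,1/2}$ \cite{GT}. The contraction principle thus gives a solution of size $O(\delta)$ in ${\cal C}^{2,1/2}$.

Put $\theta^b_n=N\Theta(n/N)$ on $D$ and $\theta^b=0$ on $P$. Then $U=d\theta^b=O(\delta)$. Let $\Phi_e$ be the mean normal component of ${\cal J}(\nabla\Theta)$ on the segment dual to $e$. Let $\bar{\cal G}_n$ be the mean of ${\cal G}(\nabla\Theta)$ over the cell centered at $n$. Integration of (\ref{macro}) over this cell gives exactly
\begin{equation}
\dv\Phi+(\lambda/N)\bar{\cal G}=0\ \ \mbox{on }D.
\label{Phi}
\end{equation}

Within distance $k$ of a site, and away from $P$, the phase $\theta^b$ differs from a plane wave by $O(k^2/N)$. Hence (\ref{local}) gives
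\[
F(\theta^b)-\Phi=O\big(N^{-1}+\delta\,2^{-d(\cdot,P)}\big),\qquad
G(\theta^b)-\bar{\cal G}=O\big(N^{-1}+2^{-d(\cdot,P)}\big).
\]
Next to $P$, the first bound holds because both fluxes are $O(\delta)$. Now $\|N^{-1}\|_s\lesssim N^{-s}\le\delta$, and $\|2^{-d(\cdot,P)}\|_s\lesssim1$ because $s>1/2$. Therefore
\begin{equation}
\|F(\theta^b)-\Phi\|_s\lesssim\delta,\qquad\|G(\theta^b)-\bar{\cal G}\|_s\lesssim1 .
\label{resb}
\end{equation}

\emph{The vortex phase.} Join $a_j$ by an arc to the boundary curve on which $\chi$ winds. Take an angle $\beta_j$ that makes one turn across a thin strip around the arc and equals $\epsilon_j\arg$ near $a_j$. Deform it in a collar so that it equals $\pm\chi$ near $\partial\Sigma$. These choices can be made with uniform bounds, since the allowed positions $a_j/N$ lie in a compact set.

On an orientable surface the boundary value is $\epsilon_j\chi$. On a non-orientable surface either sign can be obtained, by leading the arc around an orientation-reversing loop, and we choose $+\chi$. The difference of the two choices is a smooth angle $\beta_0$ with boundary value $2\chi$.

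Restrict $\beta_j$ to the lattice and add $\epsilon_j\varphi^*$, centered at $a_j$ and cut off smoothly on the scale $N$. The resulting link differences $u^j$ equal $\epsilon_ju^*$ within distance $cN$ of $a_j$. Everywhere they satisfy
\[
|u^j|\lesssim\rho_j:=1/[1+d(\cdot,a_j)].
\]
Let $\theta^v$ be the sum of these angles, with $\frac12(M-K)\beta_0$ added in the non-orientable case. By (\ref{rule}), it is well defined and equals $M\chi$ on $P$. Denote its link differences by $u^v$.

Let $k=k(e)$ label the vortex nearest to the link $e$; terms with this label are omitted if $K=0$. Condition (\ref{sparse}) implies $K\lesssim\delta N^\sigma$, so
\[
|u^v-u^k|\lesssim\tau:=\sum_{j\ne k}\rho_j+\delta N^{\sigma-1}.
\]
We claim that
\begin{equation}
\Big\|\sum_j\rho_j\Big\|_s\lesssim1,\qquad\|\tau\|_s\lesssim\delta .
\label{tails}
\end{equation}
For $\ell\ge1$ and $L=\ell+d(x,a)$, the norm $\|1/[\ell+d(\cdot,a)]\|_{x,r}$ is $O(r/L)$ if $r\le L/2$, and $O(\sqrt{\ln(2+r)})$ otherwise. Since $s>\sigma$, both bounds are $O(r^sL^{-\sigma})$. By (\ref{sparse}) and the triangle inequality, the sum of $d(x,a_j)^{-\sigma}$ over all vortices except the one nearest to $x$ is at most $2\delta$. Taking $\ell=1$ gives the first claim.

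For the second, let $\ell_j$ be the distance from $a_j$ to the nearest other vortex, so that $\ell_j^{-\sigma}\le\delta$. Wherever $j\ne k(e)$, we have $\rho_j\lesssim1/[\ell_j+d(\cdot,a_j)]$. The same estimate with $\ell=\ell_j$ now makes the contribution of the nearest vortex $O(\delta)$ as well. The constant term in $\tau$ has norm $O(\delta N^{\sigma-s})$. This proves (\ref{tails}).

\emph{The residual.} The field $J(u^*)$ is divergence-free, so it has a stream function on plaquettes with gradient $O(1/r)$. Subtract a constant from this function and cut it off in an annulus of radius comparable to $N$. This gives, for each vortex, an exactly divergence-free field $h^j$ with
\[
|h^j|\lesssim\rho_j,\qquad|h^j-J(u^j)|\lesssim1/N .
\]
Set $\theta^0=\theta^b+\theta^v$ and $u^0=U+u^v$. Since $|J(x+y)-J(x)-J(y)|\lesssim|xy|$, we have
\[
\Big|J(u^0)-J(U)-\sum_jh^j\Big|\lesssim\tau+\delta\rho_k .
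\]
By (\ref{tails}), the right side has Morrey norm $O(\delta)$, and $\|u^v\|_s\lesssim1$. By (\ref{Lip}), adding $\theta^v$ changes $R$ by $O(\delta)$ and $G$ by $O(1)$ in this norm. Put
\[
f^0=F(\theta^0)-\Phi-\sum_jh^j,\qquad g^0=(\lambda/N)[G(\theta^0)-\bar{\cal G}].
\]
Only links with an end in $D$ are needed here. Together with (\ref{Phi}) and (\ref{resb}), these estimates give
\begin{equation}
\dv F(\theta^0)+\frac\lambda NG(\theta^0)=\dv f^0+g^0,\qquad\|f^0\|_s+N\|g^0\|_s\lesssim\delta .
\label{res}
\end{equation}

\subsection{Exact solution}

\begin{lemma}\label{Llin}
Let $a_e=1$ or $a_e=J'(u^0_e)$. If $\varphi=0$ on $P$ and $\dv(a\,d\varphi)=\dv f+g$ on $D$, then
\[
\|d\varphi\|_s\lesssim\Lambda:=\|f\|_s+N\|g\|_s .
\]
\end{lemma}

\emph{Proof for $a=1$.} We use Campanato's comparison method \cite{Gia}. Extend $\varphi$ by zero beyond the boundary. For $r\le cN$, let $h$ be harmonic on $B(x,r)\cap D$ and equal to $\varphi$ elsewhere. Testing the equation with $\varphi-h$ gives $\|d(\varphi-h)\|\lesssim r^s\Lambda$, while $\|dh\|_{x,r}\le\|d\varphi\|_{x,r}$. We show that
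\begin{equation}
\max_{B(x,r/4)}|dh|\lesssim r^{-1}\|dh\|_{x,r}.
\label{grad}
\end{equation}
We may assume that $r$ is large. If $B(x,r/2)\subset D$, then (\ref{grad}) follows from (\ref{MV}).

Otherwise, $h$ vanishes on a fixed fraction of $B(x,r)$, and the local Poincar\'e inequality gives $\|h\|_{x,r}\lesssim r\|dh\|_{x,r}$. Since $|h|$ is subharmonic, (\ref{MV}) gives $m:=\max_{B(x,3r/4)}|h|\lesssim\|dh\|_{x,r}$.

At each nearby boundary point, take an exterior tangent disk with center $z$ and radius $\varrho=r/100$. The function $1-\varrho/|y-z|$ is nonnegative outside the disk. It is superharmonic on the lattice there, because $\Delta|y|^{-1}=|y|^{-3}+O(|y|^{-5})$. Comparison on $\varrho\le|y-z|\le3\varrho$ gives $|h(y)|\lesssim m\,d(y,\partial\Sigma)/r$ on $B(x,r/3)\cap D$. This proves (\ref{grad}) within a few steps of the boundary. Farther away, apply the interior gradient estimate for harmonic functions on a ball of radius $\min\{d(y,\partial\Sigma)/2,\ r/100\}$.

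It follows that
\[
\|d\varphi\|_{x,r'}\lesssim(r'/r)\|d\varphi\|_{x,r}+r^s\Lambda\qquad(1\le r'\le r\le cN).
\]
At the largest scale, the energy identity and (\ref{Poin}) give $\|d\varphi\|\lesssim N^s\Lambda$. Since $s<1$, iteration with a small fixed ratio $r'/r$ proves the assertion.

\emph{Proof for $a=J'(u^0)$.} We have $|a-1|\lesssim\delta+\rho_k$. Let ${\cal K}$ be the set of links within a large fixed distance of a vortex. By (\ref{tails}), its indicator has bounded Morrey norm. Apply the first case to $\Delta\varphi=\dv[f+(1-a)d\varphi]+g$ and absorb the part of $(1-a)d\varphi$ outside ${\cal K}$. The result is
\[
\|d\varphi\|_s\lesssim\Lambda+\max_{\cal K}|d\varphi| .
\]

Suppose that the lemma fails for arbitrarily small $\delta$. There is then a sequence with $\delta\to0$, $\|d\varphi\|_s=1$, $\Lambda\to0$, and $\max_{\cal K}|d\varphi|\ge c$. Center it at a vortex near which the maximum is attained. A subsequence converges pointwise to a nonzero gradient $w$ on the infinite lattice, with
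\[
\|w\|_s\le1,\qquad\dv(a^*w)=0,\qquad a^*=J'(u^*).
\]
Since $J'$ is even, $1-a^*=O(r^{-2})$, so $(1-a^*)w\in\ell^2$. Let $w'$ be the orthogonal projection of this field onto the closure of the gradients of finitely supported functions. Then $w-w'$ is a divergence-free gradient. Its components are harmonic, and their norms on $B(x,r)$ are $O(r^s)$. They vanish by (\ref{MV}), because $s<1$.

Thus $w$ belongs to this closure and can be used as a test function. This gives $\sum_ea_e^*w_e^2=0$, which contradicts (\ref{coerc}). $\Box$

The linear problem of Lemma~\ref{Llin} is a finite square system, so the estimate also proves that it is solvable. Substitute $\theta=\theta^0+\varphi$ into (\ref{phase}), with $\varphi=0$ on $P$ and $a=J'(u^0)$:
\[
-\dv(a\,d\varphi)=\dv[f^0+f^1(\varphi)]+g^0+g^1(\varphi),
\]
where
\[
f^1=J(u^0+d\varphi)-J(u^0)-a\,d\varphi+R(\theta^0+\varphi)-R(\theta^0),\qquad
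g^1=\frac\lambda N[G(\theta^0+\varphi)-G(\theta^0)].
\]
On the ball $\|d\varphi\|_s\le\varepsilon$, both $f^1$ and $Ng^1$ have Lipschitz constant $O(\varepsilon+\delta)$, by (\ref{Lip}). Lemma~\ref{Llin} and (\ref{res}) therefore give a contraction on a ball of radius $O(\delta)$.

Its fixed point is an exact periodic solution of (\ref{circuit}) and (\ref{pump}). The phase differences are
\begin{equation}
u=u^0+d\varphi=u^k+O(\delta).
\label{ufinal}
\end{equation}
They are smaller than $\pi$ in absolute value and have the same circulations as $u^v$. The vortices are thus exactly the prescribed ones.

\subsection{Stability}

A variation $y$ of the charges obeys $\ddot y+2\gamma\dot y+A(t)y=0$, with the symmetric matrix (\ref{A}). The substitution $y=e^{-\gamma t}z$ gives
\begin{equation}
({\cal H}+\gamma^2)z=0,\qquad{\cal H}=-\partial_t^2-A(t).
\label{Hill}
\end{equation}
Let ${\cal N}$ be the number of sites. Let $\mu_1(\alpha)\le\mu_2(\alpha)\le\dots$ be the eigenvalues of ${\cal H}+\gamma^2$ under the condition $z(t+T)=e^{i\alpha}z(t)$. They are continuous in $\alpha$. We count their zeros, as in Bott's index theory \cite{Bott} and Aubry's band analysis \cite{Aubry}.

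In operator norm, ${\cal H}+\gamma^2$ differs by $O(\delta)$ from a direct sum of time-shifted copies of $H$. Lemma~\ref{Lhill} gives $\mu_{2{\cal N}}(\pi)<0$. We now show that $\mu_{{\cal N}+1}(0)>0$.

Consider the periodic functions $z_n=\phi_nI_n(t)+\zeta_n(t)$, where the $\phi_n$ are real constants and $\zeta_n$ is orthogonal to the two lowest periodic eigenfunctions of the corresponding copy of $H$. Since $I_n$ is close to the second of these eigenfunctions, such $z$ form a subspace of codimension ${\cal N}$. Let $(\cdot,\cdot)$ denote the time average of the scalar product over sites. Then $(\zeta,{\cal H}\zeta)\ge c(\zeta,\zeta)$.

Put $\xi_n=\sum_{m\sim n}(\phi_n-\phi_m)\dot V_m$. From $A^{-1}\dot V=I$ we obtain $A^{-1}(\phi\dot V)=\phi I+\kappa\xi$, that is, $A(\phi I)=\phi\dot V-\kappa A\xi$. Differentiating (\ref{circuit}) in time then gives the exact identities
\begin{align}
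{\cal H}(\phi I)&=\phi\,(2\gamma\dot I-\dot{\cal E})+\kappa A\xi,\label{id1}\\
(\phi I,{\cal H}\phi I)&=\sum_{n\in P}\phi_n^2\av{\dot I_n{\cal E}_n}
+\kappa\sum_{\{n,m\}}\av{\dot V_n\dot V_m}(\phi_n-\phi_m)^2-\kappa^2(\xi,A\xi),\label{id2}
\end{align}
where the second sum runs over links. The damping has dropped out of (\ref{id2}) because $\av{I_n\dot I_n}=0$.

As in (\ref{lock}), $\av{\dot I_n{\cal E}_n}\ge cE$ on $P$. Also $\av{\dot V_n\dot V_m}=\av{\dot v^2}J'(u_{nm})+O(\delta)$, so (\ref{coerc}) applies by (\ref{ufinal}). Finally, $(\xi,\xi)\lesssim\|d\phi\|^2$. Hence
\[
(\phi I,{\cal H}\phi I)\ge c\big(E\|\phi|_P\|^2+\kappa\|d\phi\|^2\big).
\]
By (\ref{id1}), the cross term $2(\zeta,{\cal H}\phi I)$ is bounded in absolute value by half of $(\zeta,{\cal H}\zeta)$ plus
\[
O\big(\gamma^2\|\phi\|^2+E^2\|\phi|_P\|^2+\kappa^2\|d\phi\|^2\big).
\]
The last two terms are absorbed because $\kappa\le E\le\delta$. The first is absorbed by (\ref{Poin}), because $\gamma N\le\delta\kappa$. Thus ${\cal H}$ is positive on the subspace, and $\mu_{{\cal N}+1}(0)>0$ by the minimax principle.

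Each of the ${\cal N}$ functions $\mu_{{\cal N}+1},\dots,\mu_{2{\cal N}}$ therefore vanishes somewhere in $0<\alpha<\pi$. Equation (\ref{Hill}) thus has multipliers of total multiplicity at least ${\cal N}$ on the open upper half of the unit circle. Their complex conjugates account for the rest of its $2{\cal N}$ multipliers. Every multiplier of the original equation has modulus $e^{-\gamma T}<1$. Nonlinear exponential stability follows from the contraction principle for the period map. This completes the proof of Theorem~\ref{T1}. $\Box$

\subsection{The projective plane}\label{proj}

A square with both pairs of sides joined in reverse order has two conical points of angle $\pi$. It is the quotient of a torus of twice the side by four lattice symmetries, which act freely on the sites. Assume that the hole and the vortices lie at distance at least $bN$ from the conical points.

Construct $\theta^v$ on the quotient, with the $\beta_j$ constant near these points, and lift it to the torus with four holes. The lifted phase obeys all the bounds used above, with $\delta$ multiplied by a constant. Each contraction has a unique fixed point, so the resulting solution is invariant under the four symmetries and descends to the quotient. Its multipliers are among those on the cover. Theorem~\ref{T1} therefore holds for this network too.

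\section{Conclusions}

The boundary pumping scheme of \cite{R2} supports vortices that are true attractors of the circuit equations. This holds for any topology and for arbitrarily large arrays at a fixed weak coupling. With symmetric capacitors, it holds at any oscillation amplitude. The quality factor needed is of order $N/\kappa$, and for sparse interior vortices the rule (\ref{rule}) is the only topological restriction. Since the orbits are hyperbolic, they survive sufficiently small leakage and scatter of the circuit elements, although this tolerance has not been shown to be uniform in $N$.

The vortices constructed here are pinned by the lattice. The constants $\delta_0$ and $\kappa_0$ have not been evaluated, so Theorem~\ref{T1} makes no claim about the moving vortices seen in \cite{R2} at $\kappa=0.1$. Theorem~\ref{T2} holds at any coupling. The depinning threshold and the equations of motion for unpinned vortices remain to be found.

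\end{document}
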